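\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lagrangian cobordisms and Hopf plumbing between torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{r,s}$ be a positive torus knot with $r<s$, and let $q\geq\max\{2s,3r\}$. For every $p$, with at most one exception, we decide whether there is an exact Lagrangian cobordism from the Thurston-Bennequin number maximizing Legendrian $T_{p,q}$ to that of $T_{r,s}$. The genus turns out to be the only obstruction. For the same pairs, we decide whether one fiber surface arises from the other by positive Hopf plumbing. The cobordisms are decomposable and explicit, and they factor through cables of the trefoil. Using $\nu^+$, we show that the constant $3$ cannot be replaced by $2.8$.
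\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For coprime integers $p,q\geq2$, let $T_{p,q}$ be the positive torus knot. Its genus is $g(T_{p,q})=(p-1)(q-1)/2$, and this is also its smooth $4$-ball genus~\cite{KM}. In the standard contact $\mathbb{R}^3$, it has a unique Legendrian representative $\Lambda_{p,q}$ of maximal Thurston-Bennequin number, and this number is $2g(T_{p,q})-1$~\cite{EH}. We ask when there is an exact Lagrangian cobordism in the symplectization with negative end $\Lambda_{p,q}$ and positive end $\Lambda_{r,s}$. Cobordisms between knots are understood to be connected and oriented. A Lagrangian cobordism is \emph{decomposable} if it is built from Legendrian isotopies, pinches, and births; see~\cite[Section~5]{FP} for the definitions.

By Chantraine~\cite{Cha}, a Lagrangian cobordism $L$ from $\Lambda_{p,q}$ to $\Lambda_{r,s}$ satisfies
\begin{equation}\label{eq:genus}
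g(L)=g(T_{r,s})-g(T_{p,q}).
\end{equation}
In particular, the right-hand side must be non-negative.

Cobordisms have been constructed in the following cases. If $p\leq r$ and $q\leq s$, it suffices to delete crossings from the standard braid. Baader's scissor equivalence leads from $T_{a,bc}$ to $T_{b,ac}$ for $a\leq b$~\cite[Proposition~1]{Baa}. Feller determined when there is a smooth cobordism of the genus in~\eqref{eq:genus} for the braid indices $(p,r)=(2,3)$ and $(2,4)$~\cite{Fel}; see also~\cite{BFLZ} for $(2,6)$. Feller and Park observed that these constructions give decomposable Lagrangian cobordisms. They also classified the pairs with a Lagrangian cobordism of genus one, leaving one pair open~\cite[Theorem~1.8]{FP}. Beyond the first case, these sharp results assume small genus, small braid index, or a divisibility condition.

This text makes none of these assumptions. Instead, we ask that $q$ be a few times larger than $r$ and $s$. Put
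\[
p_0=p_0(q,r,s)=1+\left\lfloor\frac{(r-1)(s-1)}{q-1}\right\rfloor,
\]
so that $g(T_{p,q})\leq g(T_{r,s})$ if and only if $p\leq p_0$. We do not settle the borderline value.

\begin{question}\label{q:p0}
For which $q,r,s$ is there an exact Lagrangian cobordism from $\Lambda_{p_0,q}$ to $\Lambda_{r,s}$?
\end{question}

Our main result settles every other value of $p$.

\begin{theorem}\label{thm:main}
Let $T_{p,q}$ and $T_{r,s}$ be non-trivial positive torus knots with $r<s$ and $q\geq\max\{2s,3r\}$.
\begin{enumerate}[font=\upshape]
\item If $p<p_0$, then there is a decomposable Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$.
\item If $p>p_0$, then there is no exact Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$.
\end{enumerate}
\end{theorem}

The content of the theorem is (1). For example, a cobordism from $\Lambda_{p,351}$ to $\Lambda_{100,101}$ exists for $p\leq28$ and does not exist for $p\geq30$, whereas deleting crossings and applying one scissor equivalence reaches only $p\leq25$. The value $p_0$ does need separate treatment. For $r=4$ and $p_0=2$, both answers to Question~\ref{q:p0} occur in the range of the theorem; see~\cite[Theorem~2]{Fel} and~\cite[Remark~1.9]{FP}.

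\subsection*{Fiber surfaces and cobordism distance}
Our cobordisms are visible in the $3$-sphere, as modifications of fiber surfaces. They also realize the \emph{cobordism distance} $d(K,J)$, the least genus of a smooth cobordism between $K$ and $J$ in $S^3\times[0,1]$.

\begin{corollary}\label{cor:plumbing}
Let $T_{p,q}$ and $T_{r,s}$ be as in Theorem~\ref{thm:main}, and suppose that $p\neq p_0$. The following are equivalent.
\begin{enumerate}[font=\upshape]
\item $g(T_{p,q})\leq g(T_{r,s})$.
\item There is an exact Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$.
\item There is a decomposable Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$.
\item The fiber surface of $T_{r,s}$ arises from that of $T_{p,q}$ by iterated plumbing of positive Hopf bands.
\end{enumerate}
If they hold, then $d(T_{p,q},T_{r,s})=g(T_{r,s})-g(T_{p,q})$.
\end{corollary}

\subsection*{Obstructions from $\nu^+$ for smaller $q$}
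Below the range of Theorem~\ref{thm:main}, knot Floer homology gives obstructions other than the genus. These show that the constant $3$ is close to optimal.

\begin{proposition}\label{prop:nu}
There are infinitely many pairs of torus knots $T_{p,q}$ and $T_{r,s}$ with $r<s$, $q\geq\max\{2s,2.8r\}$, and $p<p_0$ such that
\[
d(T_{p,q},T_{r,s})>g(T_{r,s})-g(T_{p,q}).
\]
For these pairs there is no Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$.
\end{proposition}

We leave open the classification in the range $s<q<\max\{2s,3r\}$. The pair $(\Lambda_{3,14},\Lambda_{5,8})$ from~\cite{FP} lies in this range.

\subsection*{Positive braids, cables of the trefoil, and packing problems}
Let $B_k$ be the braid group with Artin generators $a_1,\dots,a_{k-1}$, and let $B_k^+$ be the monoid they generate. For positive braids $\beta$ and $\beta'$, possibly on different numbers of strands, we write $\beta\preceq\beta'$ if one can pass from $\beta$ to $\beta'$ by finitely many moves of the following types:
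\begin{itemize}
\item[(i)] cyclic permutation $uv\mapsto vu$, where $u,v\in B_k^+$;
\item[(ii)] positive Markov stabilization or destabilization;
\item[(iii)] $u\mapsto ua_i$, where $u\in B_k^+$ and $1\leq i<k$.
\end{itemize}
We write $\beta\sim\beta'$ if (i) and (ii) suffice. A positive braid $\beta$ has a Legendrian closure $\Lambda_\beta$. For $\beta_{p,q}=(a_1\cdots a_{p-1})^q\in B_p^+$ with $p$ and $q$ coprime, this closure is $\Lambda_{p,q}$.

\begin{lemma}[{Feller--Park \cite[Lemma~1.6]{FP}}]\label{lem:FP}
If $\beta\preceq\beta'$, then there is a decomposable Lagrangian cobordism from $\Lambda_\beta$ to $\Lambda_{\beta'}$. Moves \textup{(i)} and \textup{(ii)} give Legendrian isotopies, and each move \textup{(iii)} gives one pinch.
\end{lemma}

Theorem~\ref{thm:main} will follow from the next result, in which no coprimality is assumed.

\begin{theorem}\label{thm:braid}
Let $p,q,r,s$ be positive integers with $2p\leq r\leq s$ and $3p\leq s$. If
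\[
p(q-1)\leq(r-1)(s-1),
\]
then $\beta_{p,q}\preceq\beta_{r,s}$.
\end{theorem}

One should think of $pq$ as the area of $\beta_{p,q}$. The task is to descend from $\beta_{r,s}$ to $\beta_{p,q}$ while losing almost no area. In Section~\ref{sec:part1} we descend to a cable of the trefoil. In Section~\ref{sec:part2} we follow the two saddles that lead from the trefoil to the unknot. Between these saddles the companion is a Hopf link, and the braid on one of its components can be conjugated independently of the other. A suitable conjugation removes the divisibility condition from Baader's construction.

\begin{remark}\label{rem:packing}
Let $q\geq9p$, and let $D$ be the least integer with $\beta_{p,q}\preceq\beta_{D,D}$. The moves never decrease the length of a braid minus its number of strands. Together with Theorem~\ref{thm:braid}, this gives
\[
\sqrt{(p-1)(q-1)}\ \leq\ D-1\ \leq\ \lceil\sqrt{pq}\,\rceil .
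\]
This is an analog for positive braids of symplectic packing stability, due to Biran~\cite{Bir} for balls and to McDuff and Schlenk~\cite{MS} for ellipsoids, and of Nagata's conjecture. The idea of gaining a free parameter from a curve of genus one appears in the recent proof of Nagata's conjecture~\cite{OAI}, as explained by Tevelev~\cite{Tev}. Our trefoil plays the role of the plane cubic there, and Lemma~\ref{lem:split} that of interpolation on a sheared lattice triangle. We use no result from these papers. Neither a symplectic embedding nor a complex curve directly provides an exact Lagrangian cobordism or a Hopf plumbing.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:braid} Part 1: finding a cable of the trefoil}\label{sec:part1}

We read braid words from left to right, and we regard $B_l$ as a subgroup of $B_k$ for $l\leq k$. Let $\Delta_k\in B_k^+$ be the half twist, and put
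\[
\delta_k=a_1a_2\cdots a_{k-1}\quad\text{and}\quad\theta_k=a_{k-1}\cdots a_2a_1 .
\]
Thus $\beta_{p,q}=\delta_p^q$. The full twist $\Delta_k^2=\delta_k^k=\theta_k^k$ is central in $B_k$, and
\begin{equation}\label{eq:standard}
\theta_k\Delta_k=\Delta_k\delta_k,\qquad
\delta_ka_i=a_{i+1}\delta_k,\qquad
a_i\theta_k=\theta_ka_{i+1}\qquad(1\leq i\leq k-2).
\end{equation}
A \emph{permutation braid} is a positive braid in which any two strands cross at most once. If $G\in B_k^+$ is a permutation braid, then $G^{-1}\Delta_k$ is positive~\cite{EM}.

For $u,v\in B_k^+$, we write $u\sqsupseteq v$ if $v$ is obtained from $u$ by repeatedly choosing a positive word and deleting a letter from it. This relation is compatible with products. It implies $u\succeq v$, since a cyclic permutation brings any letter to the end of a word.

For $1\leq p\leq k$, set $\rho_{k,p}=\theta_k^p\Delta_p^{-2}$. The following lemma is a form of Baader's scissor equivalence~\cite{Baa}.

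\begin{lemma}\label{lem:scissor}
The braid $\rho_{k,p}$ is the permutation braid in which each of the last $p$ strands crosses each of the first $k-p$ strands, with no other crossings. For $p\leq l\leq k$, the following hold.
\begin{enumerate}[font=\upshape]
\item $\rho_{k,p}\sqsupseteq\rho_{l,p}\delta_p^{k-l}$ in $B_k^+$.
\item For $\gamma\in B_l^+$, the $k$-braid $\rho_{k,p}\gamma$ and the $l$-braid $\rho_{l,p}\delta_p^{k-l}\gamma$ are related by $\sim$.
\end{enumerate}
Both statements remain true with $\theta_k^p$ and $\theta_l^p$ in place of $\rho_{k,p}$ and $\rho_{l,p}$.
\end{lemma}

\begin{proof}
Let $p<k$. From $\theta_k=a_{k-1}\theta_{k-1}$ and~\eqref{eq:standard}, induction on $p$ gives $\theta_k^p=(a_{k-p}\cdots a_{k-1})\theta_{k-1}^p$. Hence
\begin{equation}\label{eq:rho}
\rho_{k,p}=(a_{k-p}\cdots a_{k-2})\,a_{k-1}\,\rho_{k-1,p}.
\end{equation}
Since $\rho_{p,p}=1$, the description of $\rho_{k,p}$ follows.

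Put $t=k-1-p$. Then $\theta_{k-1}^p=\Delta_{k-1}^2\theta_{k-1}^{-t}$, so~\eqref{eq:standard} gives $\rho_{k-1,p}\,a_i=a_{i+t}\,\rho_{k-1,p}$ for $1\leq i<p$. Therefore, removing $a_{k-1}$ from~\eqref{eq:rho} leaves
\[
(a_{k-p}\cdots a_{k-2})\rho_{k-1,p}=\rho_{k-1,p}\delta_p .
\]
This proves (1) for $l=k-1$. If $\gamma\in B_{k-1}^+$, then $a_{k-1}$ occurs only once in our word for $\rho_{k,p}\gamma$, and its removal is a destabilization, up to cyclic permutations. This proves (2) for $l=k-1$. The general case follows by iteration. For the last assertion, insert $\Delta_p^2$, which commutes with $\delta_p$.
\end{proof}

Since $\theta_p^p=\delta_p^p$, the case $l=p$ says
\begin{equation}\label{eq:fold}
\theta_k^p\sqsupseteq\delta_p^k\ \text{ in }B_k^+,\qquad\text{and}\qquad
\theta_k^p\gamma\sim\delta_p^k\gamma\in B_p^+\ \text{ for }\gamma\in B_p^+ .
\end{equation}
For $r\leq s$, we also have $\theta_r^s=\Delta_r^2\theta_r^{s-r}\sim\Delta_r\theta_r^{s-r}\Delta_r=\delta_r^s$. Thus
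\begin{equation}\label{eq:transpose}
\beta_{r,s}\sim\theta_r^s\sim\theta_s^r\qquad(r\leq s).
\end{equation}

Next we set up notation for cables. Fix $h\geq1$, and abbreviate $\delta=\delta_h$, $\theta=\theta_h$, and $\Delta=\Delta_h$. For $u_1,\dots,u_k\in B_h$, let $u_1\oplus\dots\oplus u_k\in B_{kh}$ be the braid obtained by placing them side by side. Replacing each strand by $h$ parallel strands defines a homomorphism $B_k\to B_{kh}$, and we call the image of $a_i$ under it $\rho_i$. We write $\rho=\rho_1$. By Lemma~\ref{lem:scissor}, we have $\rho=\rho_{2h,h}$ and $\rho_2\rho_1=\rho_{3h,h}$. Moreover,
\begin{equation}\label{eq:swap}
\rho(u\oplus v)=(v\oplus u)\rho\qquad\text{and}\qquad\rho\sqsupseteq\Delta^2\oplus1 .
\end{equation}
The first relation slides $u$ and $v$ through the crossing of the two bundles. The second is Lemma~\ref{lem:scissor}(1) with $l=p=h$.

Let $\alpha$ be a positive braid word whose closure is a knot. A \emph{cable of $\alpha$} is obtained by replacing each $a_i$ by $\rho_i$ and inserting positive $h$-braids into the bundles, away from the crossings. Its \emph{pattern} is the product of the inserted braids, in the order in which they are met along the knot. The pattern is defined up to cyclic permutation of the factors.

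\begin{lemma}\label{lem:slide}
Two cables of $\alpha$ with the same pattern are related by $\sim$.
\end{lemma}

\begin{proof}
By~\eqref{eq:swap}, an inserted braid slides along its bundle through any crossing. By move (i), it slides from the end of the braid to the beginning. Since the closure of $\alpha$ is connected, we can bring all inserted braids together, in their cyclic order and starting with any of them. We can then move their product to any chosen point of the knot.
\end{proof}

For $u\in B_h^+$, we denote the cable of $a_1^3$ with pattern $u$ by
\[
C(u)=\rho^3(u\oplus1)\in B_{2h}^+ .
\]
For instance, the closure of $C(\theta^{n-3h})$ is the $(h,n)$-cable of the trefoil.

\begin{proposition}\label{prop:part1}
If $2h\leq r\leq s$ and $3h\leq s$, then
\[
\beta_{r,s}\succeq C(\theta^{2s-3h})\qquad\text{and}\qquad
\beta_{r,s}\succeq C(\delta^{s-3h}\theta^{3r-3h}).
\]
\end{proposition}

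\begin{proof}
For the first relation, start from $\theta_r^s$, as~\eqref{eq:transpose} allows. Deleting letters and destabilizing gives
\[
\theta_r^s\sqsupseteq a_{r-1}\cdots a_{2h}\,\theta_{2h}^s\sim\theta_{2h}^s\in B_{2h}^+ .
\]
We have $\theta_{2h}^h=\rho(\theta^h\oplus1)$, and deleting $a_h$ from $\theta_{2h}$ leaves $\theta\oplus\theta$. Hence
\[
\theta_{2h}^s\sqsupseteq\bigl(\rho(\theta^h\oplus1)\bigr)^3(\theta\oplus\theta)^{s-3h}.
\]
The right-hand side is a cable of $a_1^3$ with pattern $\theta^{2s-3h}$, and Lemma~\ref{lem:slide} applies.

For the second relation, start from $\theta_s^r$ and put $j=s-3h$. By Lemma~\ref{lem:scissor}(2),
\[
\theta_s^r\sqsupseteq\theta_s^h\,\theta_{3h}^{r-h}\sim\theta_{3h}^h\,\delta^j\,\theta_{3h}^{r-h}\in B_{3h}^+ .
\]
We have $\theta_{3h}^h=\rho_2\rho_1\theta^h$, and deleting $a_h$ and $a_{2h}$ from $\theta_{3h}$ leaves $\theta\oplus\theta\oplus\theta$. Hence
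\[
\theta_{3h}^h\,\delta^j\,\theta_{3h}^{r-h}\sqsupseteq
(\rho_2\rho_1\theta^h)\,\delta^j\,(\rho_2\rho_1\theta^h)\,(\theta\oplus\theta\oplus\theta)^{r-2h}.
\]
This is a cable of $(a_2a_1)^2$. All inserted braids other than $\delta^j$ are powers of $\theta$, so its pattern is $u=\delta^j\theta^{3r-4h}$. Now
\[
(\rho_2\rho_1)^2u=\rho_1\rho_2\rho_1^2u
\sim\rho_{3h,h}\,(\rho\,u\,\rho)
\sim\rho\,\Delta^2\,(\rho\,u\,\rho)\in B_{2h}^+,
\]
by a cyclic permutation and Lemma~\ref{lem:scissor}(2). The last braid is a cable of $a_1^3$ with pattern $\Delta^2u=\delta^j\theta^{3r-3h}$. We conclude by Lemma~\ref{lem:slide}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:braid} Part 2: from the cable to a torus link}\label{sec:part2}

We keep $h$ fixed. By~\eqref{eq:fold}, we can trade $p$ factors $\theta$ for $h$ factors $\delta_p$. The next lemma allows a fractional trade, of $\lceil pm/h\rceil$ factors $\theta$ for $m$ factors $\delta_p$. Its price is one conjugation.

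\begin{lemma}\label{lem:split}
Let $1\leq p\leq h$, let $m\geq0$, and put $N=\lceil pm/h\rceil$. There are $W,W'\in B_h^+$ and a permutation braid $G\in B_h^+$ such that
\[
\theta^m\sqsupseteq W,\qquad WG=GW',\qquad W'\sqsupseteq\theta^{m-N}\delta_p^m .
\]
\end{lemma}

\begin{proof}
If $m=0$ or $p=h$, take $W=\theta^m$, $G=\Delta$, and $W'=\delta^m$. So assume $m\geq1$ and $p<h$. Then $1\leq N\leq m$.

Put $\omega=\theta\delta_{p+1}$. By~\eqref{eq:standard}, $\omega$ commutes with $B_p$. Deleting its last letter leaves $\theta\delta_p$. Thus $\omega^x\sqsupseteq\theta\delta_p\omega^{x-1}=\theta\omega^{x-1}\delta_p$ for $x\geq1$, and induction gives
\begin{equation}\label{eq:omega}
\omega^x\sqsupseteq\theta^x\delta_p^x\qquad(x\geq0).
\end{equation}
We take $W'=\omega^{m-N}\delta_p^N$. By~\eqref{eq:omega}, it satisfies the last of the three required relations. It remains to find $W$ and $G$.

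\medskip\noindent\textbf{Step 1: sorting braids.}
For $i\geq k$, write $[i,k]=a_{i-1}a_{i-2}\cdots a_k$, which is the empty word if $i=k$. For a subset $I=\{i_1<\dots<i_p\}$ of $\{1,\dots,h\}$, put
\[
g_I=[i_1,1]\,[i_2,2]\cdots[i_p,p].
\]
This braid moves the strands that start in $I$ to the first $p$ positions, keeping their order. We need two identities.

First, suppose that $i_p<h$, and let $I+1=\{i_1+1,\dots,i_p+1\}$. We have $[i_l+1,l]=[i_l+1,l+1]\,a_l$, and $a_l$ commutes with $[i_{l'}+1,l'+1]$ for $l'>l$. Hence
\[
g_{I+1}=[i_1+1,2]\cdots[i_p+1,p+1]\,\delta_{p+1}.
\]
By~\eqref{eq:standard}, it follows that
\begin{equation}\label{eq:outer}
\theta\,g_{I+1}=g_I\,\omega .
\end{equation}

Second, suppose that $i_p=h$. Let $I'=\{k,\,i_1+1,\dots,i_{p-1}+1\}$, where $1\leq k\leq i_1$. Using $[h,k][k,1]=\theta=[h,p]\theta_p$ and~\eqref{eq:standard}, we find
\begin{equation}\label{eq:inner}
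\begin{split}
[h,k]\,g_{I'}&=\theta\,[i_1+1,2]\cdots[i_{p-1}+1,p]\\
&=[i_1,1]\cdots[i_{p-1},p-1]\,\theta=g_I\,\theta_p .
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 2: a periodic sequence of subsets.}
For $i\in\mathbb{Z}$, put $t_i=\lfloor im/N\rfloor$. Since $pm/h\leq N\leq m$, we have
\[
t_i<t_{i+1},\qquad t_{i+N}=t_i+m,\qquad t_{i+p}-t_i\leq\lceil pm/N\rceil\leq h .
\]
Given $t\in\mathbb{Z}$, let $l$ be the index with $t_{l-1}<t\leq t_l$, and set
\[
I_t=\{\,h+t-t_i \mid l\leq i\leq l+p-1\,\}.
\]
This is a $p$-element subset of $\{1,\dots,h\}$, because $t_{l+p-1}\leq t_{l-1}+h\leq t-1+h$. Also, $I_{t+m}=I_t$.

If $t<t_l$, then $h\notin I_t$ and $I_{t+1}=I_t+1$. In this case we put $c_t=\theta$ and $z_t=\omega$.

If $t=t_l$, then $h\in I_t$. The set $I_{t+1}$ consists of $(I_t\setminus\{h\})+1$ and a new smallest element $k=h+t+1-t_{l+p}$. In this case we put $c_t=[h,k]$ and $z_t=\theta_p$.

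In both cases $\theta\sqsupseteq c_t$. By~\eqref{eq:outer} and~\eqref{eq:inner}, in both cases
\begin{equation}\label{eq:step}
c_t\,g_{I_{t+1}}=g_{I_t}\,z_t .
\end{equation}

\medskip\noindent\textbf{Step 3: the conjugation.}
Put $W=c_0c_1\cdots c_{m-1}$, so that $\theta^m\sqsupseteq W$. Exactly $N$ of the integers $0,\dots,m-1$ are of the form $t_i$. Since $I_m=I_0$ and $\omega$ commutes with $\theta_p$, the identities~\eqref{eq:step} combine to
\[
W g_{I_0}=g_{I_0}\,\omega^{m-N}\theta_p^N .
\]
Put $G=g_{I_0}\Delta_p$. Since $\theta_p\Delta_p=\Delta_p\delta_p$ and $\omega$ commutes with $\Delta_p$, we get $WG=GW'$.

Finally, we check that $G$ is a permutation braid. Every crossing of $g_{I_0}$ is between a strand that starts in $I_0$ and one that does not, and no such pair crosses twice. In the factor $\Delta_p$, each pair of strands that start in $I_0$ crosses once, and there are no other crossings.
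\end{proof}

We want to apply Lemma~\ref{lem:split} to only a part of the pattern of a cable. The genus of the trefoil makes this possible.

\begin{lemma}\label{lem:handle}
Let $u,W,W'\in B_h^+$, and suppose that $WG=GW'$ for a permutation braid $G\in B_h^+$. Then the $2h$-braid $C(\Delta^2uW)$ and the $h$-braid $\Delta^8uW'$ satisfy
\[
C(\Delta^2uW)\succeq\Delta^8uW' .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slide} and~\eqref{eq:swap},
\[
C(\Delta^2uW)\sim\rho^3(u\oplus\Delta^2W)\sqsupseteq\rho^2(\Delta^2u\oplus\Delta^2W).
\]
By~\eqref{eq:swap}, $\rho^2$ commutes with $1\oplus G$. So the last braid is the product of the two positive braids
\[
1\oplus G\qquad\text{and}\qquad\rho^2\bigl(\Delta^2u\oplus(G^{-1}\Delta^2)W\bigr).
\]
Exchanging them is a move (i), and it gives $\rho^2(\Delta^2u\oplus\Delta^2W')$. Finally,
\[
\rho^2(\Delta^2u\oplus\Delta^2W')\sqsupseteq\rho(\Delta^4u\oplus\Delta^2W')
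\sim\rho(\Delta^6uW'\oplus1)\sim\Delta^8uW',
\]
by~\eqref{eq:swap}, Lemma~\ref{lem:slide} for $\alpha=a_1$, and Lemma~\ref{lem:scissor}(2), in this order.
\end{proof}

\begin{proposition}\label{prop:part2}
Let $1\leq p\leq h$, $n\geq5h$, $j\geq0$, and $q\geq1$. If $p(q-j)\leq hn$, then
\[
C(\delta^j\theta^{n-3h})\succeq\beta_{p,q}.
\]
\end{proposition}

\begin{proof}
The hypothesis holds for $q=j+h$, and $\beta_{p,q}\preceq\beta_{p,q+1}$. So we may assume that $q-j\geq h$. Write
\[
q-j=Mh+m\qquad\text{with }M\geq1\text{ and }0\leq m<h,
\]
and let $N$, $W$, $W'$, and $G$ be as in Lemma~\ref{lem:split}. The hypothesis says that $n\geq Mp+pm/h$. Since $n$ is an integer, we have
\begin{equation}\label{eq:count}
n-N\geq Mp .
\end{equation}

The braid $u=\delta^j\theta^{n-4h-m}$ is positive because $n\geq5h$. By Lemmas~\ref{lem:split} and~\ref{lem:handle},
\[
C(\delta^j\theta^{n-3h})=C(\Delta^2u\,\theta^m)\sqsupseteq C(\Delta^2uW)
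\succeq\Delta^8uW'=\delta^j\theta^{n-m}W' .
\]
Since $\delta\sqsupseteq\delta_p$ and $W'\sqsupseteq\theta^{m-N}\delta_p^m$, we can continue in $B_h^+$ with
\[
\delta^j\theta^{n-m}W'\sqsupseteq\delta_p^j\,\theta^{n-N}\delta_p^m\sim\theta^{n-N}\delta_p^{m+j}.
\]
Now~\eqref{eq:count} and the two parts of~\eqref{eq:fold} give
\[
\theta^{n-N}\delta_p^{m+j}\sqsupseteq\theta^{Mp}\delta_p^{m+j}
\sqsupseteq\theta^p\,\delta_p^{(M-1)h+m+j}\sim\delta_p^{Mh+m+j}=\beta_{p,q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Let $h=\min\{\lfloor r/2\rfloor,\lfloor s/3\rfloor\}$. Then $p\leq h$, and Proposition~\ref{prop:part1} applies. There are two cases.

\medskip\noindent\textbf{Case 1: $h=\lfloor r/2\rfloor$.}
Put $n=2s\geq6h$ and $j=0$. Since $r-1\leq2h$, we have
\[
pq\leq(r-1)(s-1)+p\leq2h(s-1)+h\leq hn .
\]

\noindent\textbf{Case 2: $h=\lfloor s/3\rfloor$.}
Put $n=3r\geq6h$ and $j=s-3h\in\{0,1,2\}$. Since $1\leq p\leq r\leq s$, we have $(j-1)(r-p)\leq s-1$. Therefore
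\[
p(q-j)\leq(r-1)(s-1)-(j-1)p\leq r(s-j)=hn .
\]

In either case, Propositions~\ref{prop:part1} and~\ref{prop:part2} give
\[
\beta_{r,s}\succeq C(\delta^j\theta^{n-3h})\succeq\beta_{p,q}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:plumbing}: cobordisms and plumbings}\label{sec:lag}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p<p_0$, which means $p(q-1)\leq(r-1)(s-1)$. From $q-1\geq2(s-1)$ we get $2p\leq r-1$. From $q-1\geq3(r-1)$ we get $3p\leq s-1$. Hence $\beta_{p,q}\preceq\beta_{r,s}$ by Theorem~\ref{thm:braid}, and Lemma~\ref{lem:FP} gives a decomposable Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$. It is connected, since it has no births and its negative end is a knot.

If $p>p_0$, then $g(T_{p,q})>g(T_{r,s})$, and~\eqref{eq:genus} excludes a Lagrangian cobordism.
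\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plumbing}]
Decomposable cobordisms are exact, so (3) implies (2). By~\eqref{eq:genus}, (2) implies (1). Plumbing a Hopf band raises the first Betti number, so (4) implies (1).

Assume (1). Then $p<p_0$, so (3) holds, and we have seen that $\beta_{p,q}\preceq\beta_{r,s}$. The braid $\beta_{p,q}$ involves every generator of its braid group, and the moves (i)--(iii) preserve this property. The closure of a positive braid with this property is fibered~\cite{Sta}. Moves (i) and (ii) do not change the closure, so they do not change the isotopy class of the fiber surface. A move (iii) plumbs one positive Hopf band to the fiber surface; see~\cite[Remark~19]{Fel} and~\cite[Remark~1.9]{FP}. This proves (4).

Finally, (3) and~\eqref{eq:genus} give $d(T_{p,q},T_{r,s})\leq g(T_{r,s})-g(T_{p,q})$. The opposite inequality is the triangle inequality, since the $4$-ball genus of a torus knot equals its genus.
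\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop:nu}: obstructing cobordisms}\label{sec:nu}

Let $\Gamma_{p,q}(1)<\Gamma_{p,q}(2)<\cdots$ be the elements of the semigroup $\{ip+jq\mid i,j\geq0\}$. The invariant $\nu^+$ of Hom and Wu satisfies $\nu^+(J\#-K)\leq d(K,J)$~\cite{HW}. For torus knots it is given by the following formula.

\begin{proposition}[{\cite[Theorem~1.1]{BCG}}]\label{prop:BCG}
For positive torus knots $T_{p,q}$ and $T_{r,s}$,
\[
\nu^+(T_{r,s}\#-T_{p,q})=\max\Bigl\{0,\ g(T_{r,s})-g(T_{p,q})+\max_{k\geq1}\bigl(\Gamma_{p,q}(k)-\Gamma_{r,s}(k)\bigr)\Bigr\}.
\]
\end{proposition}

Our examples are modeled on the obstruction to filling a symplectic ball with the ellipsoid $E(1,8)$; see~\cite{MS}.

\begin{proof}[Proof of Proposition~\ref{prop:nu}]
For large $p$, put
\[
q=8p+1,\qquad r=\lceil\sqrt8\,p\rceil+1,\qquad s=r+1 .
\]
Then $p(q-1)=8p^2\leq(r-1)(s-1)$, so $p<p_0$. Both $q/r$ and $q/s$ tend to $\sqrt8>2.8$, so $q\geq\max\{2s,2.8r\}$ for large $p$.

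If $ip+jq<17p$, then $j=0$ and $i\leq16$, or $j=1$ and $i\leq8$, or $j=2$ and $i=0$. There are $27$ such pairs $(i,j)$, so $\Gamma_{p,q}(28)\geq17p$. For $r\geq7$, the $28$ numbers $ir+js$ with $i+j\leq6$ are distinct, so $\Gamma_{r,s}(28)\leq6s$. Since $6\sqrt8<17$, we have $17p>6s$ for large $p$. Proposition~\ref{prop:BCG} then gives
\[
d(T_{p,q},T_{r,s})\geq g(T_{r,s})-g(T_{p,q})+17p-6s>g(T_{r,s})-g(T_{p,q}).
\]
By~\eqref{eq:genus}, there is no Lagrangian cobordism from $\Lambda_{p,q}$ to $\Lambda_{r,s}$.
\end{proof}

\end{document}
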